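\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{times}
\usepackage[margin=2.5cm]{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sn}{{\mathbb S}^{n-1}}
\newcommand{\Bn}{B^n}
\newcommand{\fconvs}{\operatorname{Conv}_{\rm sc}(\R^n)}
\newcommand{\fconvf}{\operatorname{Conv}(\R^n;\R)}
\newcommand{\VConv}{\operatorname{VConv}(\R^n)}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Hess}{{\operatorname{D}}^2}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oV}{\operatorname{V}}
\newcommand{\oM}{\operatorname{M}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\cS}{{\mathcal S}}
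\newcommand{\cR}{{\mathcal R}}
\newcommand{\Had}[2]{D_{#1}^{#2}}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title[The Hadwiger Theorem on Convex Functions]{An Elementary Proof of the Hadwiger Theorem on Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Colesanti, Ludwig and Mussnig that classifies the continuous, epi-translation and rotation invariant valuations on super-coercive convex functions. The existence of singular Hessian valuations and the homogeneous decomposition are proved along the way. The proof rests on two identities for hinge functions and a moment argument, and it uses no earlier classification of valuations.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The intrinsic volumes $V_0,\dots,V_n$ of convex bodies in $\R^n$ are continuous valuations that are invariant under rigid motions. By a theorem of Hadwiger \cite{Hadwiger}, every valuation with these properties is a linear combination of them. Colesanti, Ludwig and Mussnig \cite{CLM1} found the counterpart of this theorem for convex functions. The purpose of this paper is to prove their result by elementary means.

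Let $n\ge2$ throughout. Write $\fconvs$ for the space of lower semicontinuous convex functions $u\colon\R^n\to(-\infty,+\infty]$ with $u\not\equiv+\infty$ that are \emph{super-coercive}, meaning that $u(x)/|x|\to+\infty$ as $|x|\to\infty$. It carries the topology of epi-convergence. A real-valued functional $\oZ$ on a space of functions is a \emph{valuation} if
$$\oZ(u\vee v)+\oZ(u\wedge v)=\oZ(u)+\oZ(v)$$
whenever $u$, $v$, their maximum $u\vee v$ and their minimum $u\wedge v$ all lie in the space. We call $\oZ$ \emph{epi-translation invariant} if $\oZ(u(\cdot-z)+c)=\oZ(u)$ for all $z\in\R^n$ and $c\in\R$, and \emph{rotation invariant} if $\oZ(u\circ\vartheta^{-1})=\oZ(u)$ for all $\vartheta\in\SO(n)$.

The functional intrinsic volumes depend on a density, which may be singular at the origin. For $0\le j\le n-1$, let $\Had{j}{n}$ consist of the continuous functions $\zeta\colon(0,\infty)\to\R$ with bounded support for which
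$$\lim_{t\to0^+}t^{n-j}\zeta(t)=0\qquad\text{and}\qquad \lim_{t\to0^+}\int_t^\infty s^{n-j-1}\zeta(s)\d s\ \text{ exists in }\R,$$
and let $\Had{n}{n}:=C_c([0,\infty))$. The $j$th elementary symmetric function of the eigenvalues of a symmetric matrix $A$ is denoted by $[A]_j$, with $[A]_0:=1$. The class of $C^2$ functions with positive definite Hessian is denoted by $C^2_+(\R^n)$. The two main results of \cite{CLM1} are as follows.

\begin{theorem}[\!\cite{CLM1}]\label{existence}
Let $0\le j\le n$ and $\zeta\in\Had{j}{n}$. Exactly one continuous, epi-translation and rotation invariant valuation $\oV_{j,\zeta}\colon\fconvs\to\R$ satisfies
\begin{equation}\label{primal}
\oV_{j,\zeta}(u)=\int_{\R^n}\zeta(|\nabla u(x)|)\,[\Hess u(x)]_{n-j}\d x
\end{equation}
for all $u\in\fconvs\cap C^2_+(\R^n)$.
\end{theorem}

\noindent
For $j\ge1$, the integral converges absolutely. For $j=0$, it is understood as the limit of the integrals over $\{|\nabla u|>\varepsilon\}$ as $\varepsilon\to0^+$, and it does not depend on $u$.

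\begin{theorem}[\!\cite{CLM1}]\label{classification}
The continuous, epi-translation and rotation invariant valuations on $\fconvs$ are precisely the functionals
$$\oV_{0,\zeta_0}+\dots+\oV_{n,\zeta_n}$$
with $\zeta_j\in\Had{j}{n}$ for $0\le j\le n$.
\end{theorem}

We work on the space $\fconvf$ of finite convex functions on $\R^n$, with the topology of locally uniform convergence. A functional on this space is \emph{dually epi-translation invariant} if its values do not change when an affine function is added to the argument. It is \emph{homogeneous of degree $j$} if $\oZ(tv)=t^j\oZ(v)$ for $t\ge0$. Let $\VConv$ be the vector space of continuous, dually epi-translation invariant valuations on $\fconvf$. The Legendre transform reduces Theorems \ref{existence} and \ref{classification} to the following dual statements (see Section \ref{convex functions}).

\begin{theorem}[\!\cite{CLM1}]\label{dual existence}
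Let $0\le j\le n$ and $\zeta\in\Had{j}{n}$. Exactly one rotation invariant valuation $\oV^*_{j,\zeta}\in\VConv$ satisfies
\begin{equation}\label{dual}
\oV^*_{j,\zeta}(v)=\int_{\R^n}\zeta(|x|)\,[\Hess v(x)]_{j}\d x
\end{equation}
for all $v\in\fconvf\cap C^2(\R^n)$, where for $j=0$ the integral is improper at the origin.
\end{theorem}

\begin{theorem}[\!\cite{CLM1}]\label{dual classification}
The rotation invariant elements of $\,\VConv$ are precisely the functionals $\oV^*_{0,\zeta_0}+\dots+\oV^*_{n,\zeta_n}$ with $\zeta_j\in\Had{j}{n}$ for $0\le j\le n$.
\end{theorem}

We derive both theorems from a single uniqueness statement. Write $a_+:=\max\{a,0\}$ and consider the cone functions
$$v_t(x):=(|x|-t)_+,\qquad t\ge0.$$

\begin{theorem}\label{cones}
Let $\oZ\in\VConv$ be rotation invariant and homogeneous of degree $j\in\{1,\dots,n\}$. If $\,\oZ(v_t)=0$ for every $t\ge0$, then $\oZ\equiv0$.
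\end{theorem}

\noindent
Theorem \ref{cones} is known as a consequence of the classification. In \cite{CLM1}, it is proved directly for $j=1$ by symmetrization. The main point of this paper is a direct proof for all $j$, which has two steps. First, we study how a valuation changes when a \emph{hinge function} $\ell_+$, with $\ell$ affine, is added to its argument. Two identities show that a rotation invariant valuation of degree $j\ge1$ is determined by a single function $\varphi\in C_c([0,\infty))$. Second, we average hinge functions over all directions. The values of the valuation on the resulting radial functions are positive multiples of the moments of $\varphi$. They vanish under the hypothesis of Theorem \ref{cones}, and so $\varphi\equiv0$.

Several proofs of Theorem \ref{classification} are known. The one in \cite{CLM1} proceeds by induction on the dimension, using dissections of polytopes and orthogonal cylinder functions. Knoerr \cite{Knoerr_singular} classifies smooth valuations by means of differential forms and then approximates. The closest to ours is the proof in \cite{CLM4}, which follows Klain \cite{Klain95}. It deduces a functional Klain--Schneider theorem from Klain's characterization of volume, classifies smooth valuations by inverting Abel transforms, and passes to the continuous case with the Cauchy--Kubota formulas of \cite{CLM2}. Further proofs of Theorem \ref{existence} are given in \cite{CLM2,CLM3,Knoerr_singular}. The present argument needs no induction on the dimension, no smooth valuations, no integral geometric formulas, no integration by parts for Hessian operators, and no theorem on valuations on convex bodies. The homogeneous decomposition of \cite{CLM_hom} comes out as a corollary. Apart from textbook analysis, we only use the standard facts on conjugates and on the Monge--Amp\`ere measure listed in Section \ref{preliminaries}.

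Several ingredients come from earlier work. The use of zonoids goes back to Klain \cite{Klain95}, and $\varphi$ is an analog of the Klain function \cite{Klain00}. Functional zonoids, together with a version of Lemma \ref{density}, appear in \cite{CLM4}. Proposition \ref{hinges determine} is closely related to the functional Klain--Schneider theorem and to Knoerr's study of restrictions to subspaces through Fourier--Laplace transforms of Goodey--Weil distributions \cite{Knoerr_unitary,Knoerr_PWS}. The cones $v_t$, the scaling argument in Lemma \ref{support}, and the truncation of densities are taken from \cite{CLM1}. Lemma \ref{transform} is from \cite{CLM2}, and the representation of $\oV^*_{j,\zeta}$ that we use is from \cite{CLM3}. Integral representations are compared through classification or uniqueness theorems in \cite{HMU,BHO}, and the dissection in Lemma \ref{radial} corresponds to the truncation of cones in \cite{Knoerr_zonal,BHO}. Proofs are included for all such results that we use.

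\section{Preliminaries}\label{preliminaries}

Let $\langle\cdot,\cdot\rangle$ be the scalar product of $\R^n$ and $e_1,\dots,e_n$ its standard basis. The unit ball $\Bn$ has volume $\kappa_n$ and boundary $\sn$. A function on $\R^n$ is \emph{radial} if it depends only on $|x|$.

\subsection{Convex Functions}\label{convex functions}
The Legendre transform $u^*(y):=\sup_x(\langle x,y\rangle-u(x))$ is a homeomorphism between $\fconvs$ and $\fconvf$, and $u^{**}=u$ (see \cite[Theorems 7.17, 11.1, 11.8 and 11.34]{RW}). It commutes with rotations, and it turns translations of the epi-graph into the addition of affine functions. If $u_1$, $u_2$ and $u_1\wedge u_2$ belong to one of the two spaces, then
\begin{equation}\label{lattice}
(u_1\wedge u_2)^*=u_1^*\vee u_2^*,\qquad (u_1\vee u_2)^*=u_1^*\wedge u_2^*
\end{equation}
(see \cite{CLM_Hessian}). The first identity is immediate. After subtracting a linear function, the second says that $\inf(u_1\vee u_2)=\max\{\inf u_1,\inf u_2\}$. This holds because, for $t$ larger than the right side, the non-empty closed sets $\{u_1\le t\}$ and $\{u_2\le t\}$ have a convex union and therefore meet. Consequently, $\oZ$ is a continuous, epi-translation invariant valuation on $\fconvs$ if and only if $v\mapsto\oZ(v^*)$ belongs to $\VConv$.

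The class $\fconvs\cap C^2_+(\R^n)$ is mapped onto itself by the Legendre transform. It is dense in $\fconvf$, as one sees by mollifying and adding $\varepsilon|x|^2$, and so it is also dense in $\fconvs$. This gives the uniqueness assertions of Theorems \ref{existence} and \ref{dual existence}. For $u$ in this class, $\nabla u$ is a diffeomorphism of $\R^n$ and $\Hess u^*(\nabla u(x))=(\Hess u(x))^{-1}$. Since $[A^{-1}]_j\det A=[A]_{n-j}$, the substitution $y=\nabla u(x)$ turns the integral in \eqref{primal} into the integral in \eqref{dual} with $v=u^*$. Hence, with $\oV_{j,\zeta}(u):=\oV^*_{j,\zeta}(u^*)$, Theorems \ref{existence} and \ref{classification} follow from Theorems \ref{dual existence} and \ref{dual classification}.

\subsection{The Monge--Amp\`ere Measure}\label{MA}
For $v\in\fconvf$ and a Borel set $B\subset\R^n$, let $\MA(v;B)$ be the volume of $\bigcup_{x\in B}\partial v(x)$, where $\partial v$ is the subdifferential. By classical results of Aleksandrov, $\MA(v;\cdot)$ is a Radon measure, it has density $\det\Hess v$ if $v\in C^2(\R^n)$, and $v\mapsto\int\beta\d\MA(v;\cdot)$ is continuous for every $\beta\in C_c(\R^n)$ (see \cite[Chapter 2]{Figalli}).

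This functional is clearly dually epi-translation invariant, and it is rotation invariant if $\beta$ is radial. It is also a valuation \cite{Alesker,CLM_Hessian}. Indeed, it equals $\int_{\dom u}\beta(\nabla u(y))\d y$, where $u=v^*$ and $\dom u=\{u<\infty\}$. At a point where $u_1\le u_2$, the graph of $u_1\wedge u_2$ touches that of $u_1$, and the graph of $u_1\vee u_2$ touches that of $u_2$ if $u_2$ is finite there. So the corresponding gradients agree at almost every such point, and \eqref{lattice} gives the valuation property.

If $v(x)=\gamma(|x|)$ with $\gamma$ convex and non-decreasing on $[0,\infty)$, then $\partial v$ maps $r\Bn$ onto $\gamma'_+(r)\Bn$, where $\gamma'_+$ is the right derivative. Thus
\begin{equation}\label{MA radial}
\MA(v;r\Bn)=\kappa_n\,\gamma'_+(r)^n\qquad\text{for }r\ge0.
\end{equation}

\subsection{The Classes $\Had{j}{n}$}
Let $1\le j\le n$ and $k=n-j$. For $\zeta\in\Had{j}{n}$ and $t>0$, set
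$$\cR^k\zeta(t):=t^k\zeta(t)+k\int_t^\infty s^{k-1}\zeta(s)\d s.$$
By the definition of $\Had{j}{n}$, this function extends to an element of $C_c([0,\infty))$.

\begin{lemma}[\!\cite{CLM2}]\label{transform}
The map $\cR^k\colon\Had{j}{n}\to C_c([0,\infty))$ is a bijection.
\end{lemma}

\begin{proof}
For $k=0$, it is the identity. Let $k\ge1$ and $\alpha\in C_c([0,\infty))$. In terms of $\eta(t)=\int_t^\infty s^{k-1}\zeta(s)\d s$, the equation $\cR^k\zeta=\alpha$ reads $k\eta-t\eta'=\alpha$. Its only solution with bounded support is
$$\eta(t)=t^k\int_t^\infty\frac{\alpha(s)}{s^{k+1}}\d s=\int_1^\infty\frac{\alpha(ts)}{s^{k+1}}\d s.$$
As $t\to0^+$, we have $\eta(t)\to\alpha(0)/k$. Hence $\zeta(t)=-t^{1-k}\eta'(t)$ satisfies $t^k\zeta(t)=\alpha(t)-k\eta(t)\to0$, and $\zeta\in\Had{j}{n}$.
\end{proof}

\section{The Uniqueness Result}

In this section, we prove Theorem \ref{cones}. Rotations play no role before Section \ref{rotations}.

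\subsection{Hinge Functions}
If $\oZ\in\VConv$ and $w\in\fconvf$, then $v\mapsto\oZ(v+w)$ is again in $\VConv$. For an affine function $\ell$ on $\R^n$, we can therefore define a linear operator $\Delta_\ell$ on $\VConv$ by
$$(\Delta_\ell\oZ)(v):=\oZ(v+\ell_+)-\oZ(v).$$
These operators commute with each other, and $\Delta_\ell=0$ if $\ell$ is constant.

\begin{lemma}\label{two identities}
For affine functions $\ell,h$ and $s\in\R$,
$$\Delta_{s\ell}=|s|\,\Delta_\ell\qquad\text{and}\qquad\Delta_\ell\,\Delta_{h+s\ell}=\Delta_\ell\,\Delta_h.$$
\end{lemma}

\begin{proof}
It suffices to apply both sides to an arbitrary $\oZ\in\VConv$ and to evaluate at the zero function, since $\oZ$ may be replaced by $\oZ(v+\cdot)$.

From $(-\ell)_+=\ell_+-\ell$ we get $\Delta_{-\ell}=\Delta_\ell$. For $s,t\ge0$, the functions $s\ell_+$ and $t(-\ell)_+$ have minimum $0$ and maximum $(s+t)\ell_+-t\ell$. Hence
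$$\oZ((s+t)\ell_+)+\oZ(0)=\oZ(s\ell_+)+\oZ(t\ell_+).$$
So $s\mapsto\oZ(s\ell_+)-\oZ(0)$ is additive and continuous on $[0,\infty)$, and therefore linear. This proves the first identity.

By the first identity, it is enough to prove the second for $s=1$. Set
$$a:=\max\{0,\ell,\ell+h\},\qquad b:=\max\{0,h,\ell+h\}.$$
Using that the minimum of two numbers is at most their mean, we find
\begin{align*}
a\vee b&=\ell_++h_+, & a\wedge b&=\max\{0,\ell+h,\ell\wedge h\}=(\ell+h)_+,\\
a\vee(b+\ell)&=\ell_++(\ell+h)_+, & a\wedge(b+\ell)&=\max\{\ell,\ell+h,0\wedge(2\ell+h)\}=\ell+h_+.
\end{align*}
(This is the familiar dissection of two parallelograms into the same two triangles.) Since $\oZ(b+\ell)=\oZ(b)$, the valuation property gives
$$\oZ(\ell_++h_+)+\oZ((\ell+h)_+)=\oZ(a)+\oZ(b)=\oZ(\ell_++(\ell+h)_+)+\oZ(h_+).$$
This is equivalent to $(\Delta_\ell\Delta_h\oZ)(0)=(\Delta_\ell\Delta_{h+\ell}\oZ)(0)$.
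\end{proof}

Every invertible matrix is a product of row scalings and row additions. Hence Lemma \ref{two identities} shows that, for affine functions $h_1,\dots,h_j$ and an invertible $j\times j$ matrix $A=(a_{ik})$,
\begin{equation}\label{determinant}
\Delta_{\ell_1}\cdots\Delta_{\ell_j}=|\det A|\,\Delta_{h_1}\cdots\Delta_{h_j}\qquad\text{if }\ \ell_i=\sum\nolimits_k a_{ik}h_k.
\end{equation}
If the gradients of $\ell_1,\dots,\ell_j$ are linearly dependent, then such a change of variables makes one of the functions constant. Thus
\begin{equation}\label{dependent}
\Delta_{\ell_1}\cdots\Delta_{\ell_j}=0\qquad\text{if $\nabla\ell_1,\dots,\nabla\ell_j$ are linearly dependent.}
\end{equation}
In particular, all products with more than $n$ factors vanish. For $t\ge0$, we have $\oZ(\cdot+t\ell_+)=(1+t\Delta_\ell)\oZ$. Multiplying out, we obtain
\begin{equation}\label{expansion}
\oZ\Big(v+\sum_{i=1}^m t_i(\ell_i)_+\Big)=\sum_{j=0}^n\ \sum_{i_1<\dots<i_j}t_{i_1}\cdots t_{i_j}\,(\Delta_{\ell_{i_1}}\cdots\Delta_{\ell_{i_j}}\oZ)(v)
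\end{equation}
for $\oZ\in\VConv$, $v\in\fconvf$, affine $\ell_1,\dots,\ell_m$ and $t_1,\dots,t_m\ge0$.

\subsection{Sums of Hinge Functions}
Let $\cS$ be the convex cone of all functions $\ell_0+(\ell_1)_++\dots+(\ell_m)_+$ with $m\ge0$ and affine $\ell_0,\dots,\ell_m$, and let $\overline{\cS}$ be its closure in $\fconvf$. By piecewise linear interpolation, $\overline{\cS}$ contains $x\mapsto\gamma(\langle\xi,x\rangle)$ for every $\xi\in\R^n$ and every convex $\gamma\colon\R\to\R$. In particular, it contains all convex quadratic functions.

\begin{lemma}\label{density}
The functions $v\in\fconvf$ with $v+g\in\overline{\cS}$ for some $g\in\overline{\cS}$ form a dense subset of $\,\fconvf$.
\end{lemma}

\begin{proof}
Maxima of finitely many affine functions are dense. If $w$ is such a maximum, then $w\vee(|x|^2-k)$ converges to $w$ as $k\to\infty$, and it equals $|x|^2-k$ outside a compact set. Convolving with radial mollifiers, we see that the convex functions of the form $v(x)=|x|^2+c+\psi(x)$, with $c\in\R$ and $\psi\in C_c^\infty(\R^n)$, are dense.

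For such $v$, Fourier inversion gives $\psi(x)=\int\operatorname{Re}\big(a(\xi)e^{\mathrm{i}\langle\xi,x\rangle}\big)\d\xi$ with a Schwartz function $a$. Let $g$ be the convex quadratic function $g(x):=\frac12\int|a(\xi)|\langle\xi,x\rangle^2\d\xi$. Then
$$\psi(x)+g(x)=\int_{\R^n}\Big(\operatorname{Re}\big(a(\xi)e^{\mathrm{i}\langle\xi,x\rangle}\big)+\tfrac12|a(\xi)|\langle\xi,x\rangle^2\Big)\d\xi.$$
For fixed $\xi$, the integrand is a convex function of $\langle\xi,x\rangle$, so it lies in $\overline{\cS}$. The integral is a locally uniform limit of Riemann sums. Hence $\psi+g\in\overline{\cS}$, and so $v+g\in\overline{\cS}$.
\end{proof}

\begin{proposition}\label{hinges determine}
If $\,\oZ\in\VConv$ vanishes on $\cS$, then $\oZ\equiv0$.
\end{proposition}

\begin{proof}
By continuity, $\oZ$ vanishes on $\overline{\cS}$. Let $v\in\fconvf$ and $g\in\overline{\cS}$. The function $p(t):=\oZ(v+tg)$ is a polynomial of degree at most $n$ on $[0,\infty)$. This follows from \eqref{expansion} if $g\in\cS$, and the property is preserved under pointwise limits. If $v+g\in\overline{\cS}$, then $v+tg=(v+g)+(t-1)g\in\overline{\cS}$ for $t\ge1$. So $p$ vanishes on $[1,\infty)$, and $\oZ(v)=p(0)=0$. By Lemma \ref{density}, this holds for a dense set of functions $v$.
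\end{proof}

Fix real numbers $c_{ji}$ such that the coefficient of $t^j$ in any polynomial $p$ of degree at most $n$ is $\sum_{i=0}^nc_{ji}\,p(i)$. For $\oZ\in\VConv$ and $0\le j\le n$, define
\begin{equation}\label{components}
\oZ_j(v):=\sum_{i=0}^nc_{ji}\oZ(iv).
\end{equation}
Clearly $\oZ_j\in\VConv$, and $\oZ_j$ is rotation invariant if $\oZ$ is.

\begin{corollary}[\!\cite{CLM_hom}]\label{decomposition}
Each $\oZ_j$ is homogeneous of degree $j$, and $\oZ=\oZ_0+\dots+\oZ_n$.
\end{corollary}

\begin{proof}
Fix $t\ge0$. The valuation $v\mapsto\oZ(tv)-\sum_jt^j\oZ_j(v)$ vanishes on $\cS$ by \eqref{expansion}, and so it vanishes identically by Proposition \ref{hinges determine}. Now set $t=1$ to get the decomposition, and compare the coefficients of $t^j$ in $\oZ(t(sv))=\oZ((ts)v)$ to get the homogeneity.
\end{proof}

\subsection{Proof of Theorem \ref{cones}}\label{rotations}
In this subsection, $\oZ\in\VConv$ is rotation invariant and homogeneous of degree $j\in\{1,\dots,n\}$.

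\begin{lemma}\label{support}
There is $R>0$ such that $\oZ(v)=0$ whenever $v$ vanishes on $R\Bn$.
\end{lemma}

\begin{proof}
Otherwise, for every $k\ge1$, there is a function $w_k$ that vanishes on $k\Bn$ and has $\oZ(w_k)\ne0$. By homogeneity, we may assume that $|\oZ(w_k)|=1$. But $w_k\to0$ locally uniformly and $\oZ(0)=0$, a contradiction.
\end{proof}

For affine $\ell_1,\dots,\ell_j$, set
$$K(\ell_1,\dots,\ell_j):=\oZ\big((\ell_1)_++\dots+(\ell_j)_+\big).$$
This is a continuous and symmetric function. By homogeneity, only the terms of degree $j$ survive in \eqref{expansion} when $v=0$. The case $m=j$ shows that $K(\ell_1,\dots,\ell_j)=(\Delta_{\ell_1}\cdots\Delta_{\ell_j}\oZ)(0)$. In particular, by \eqref{dependent}, $K$ vanishes if the gradients of its arguments are linearly dependent, for example, if two arguments coincide. For $\mu=\sum_it_i\delta_{\ell_i}$, the expansion \eqref{expansion} therefore takes the form
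\begin{equation}\label{integral}
\oZ\Big(\int\ell_+\d\mu(\ell)\Big)=\frac1{j!}\int K(\ell_1,\dots,\ell_j)\d\mu(\ell_1)\cdots\d\mu(\ell_j).
\end{equation}
Every finite Borel measure on a compact set of affine functions is a weak limit of such measures on the same set. Since $\oZ$ and $K$ are continuous, \eqref{integral} holds for all of them.

Let $y=(y_1,\dots,y_j)$ be linearly independent vectors and $s=(s_1,\dots,s_j)\in\R^j$. We write $[y]$ for the $j$-dimensional volume of the parallelotope spanned by $y_1,\dots,y_j$, and
$$N(y,s):=\min\big\{|x|\colon\langle y_i,x\rangle=s_i\text{ for }1\le i\le j\big\}.$$

\begin{lemma}\label{Klain function}
There is $\varphi\in C_c([0,\infty))$ such that
$$K\big(\langle y_1,\cdot\rangle-s_1,\dots,\langle y_j,\cdot\rangle-s_j\big)=[y]\,\varphi(N(y,s))$$
for all linearly independent $y_1,\dots,y_j\in\R^n$ and all $s\in\R^j$.
\end{lemma}

\begin{proof}
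Define
$$\varphi(r):=K\big(\langle e_1,\cdot\rangle-r/\sqrt j,\dots,\langle e_j,\cdot\rangle-r/\sqrt j\big).$$
This function is continuous, and it vanishes for $r\ge\sqrt j\,R$ by Lemma \ref{support}.

Let $z$ be the point at which the minimum $r=N(y,s)$ is attained. It lies in the span of $y_1,\dots,y_j$, so this span has an orthonormal basis $f_1,\dots,f_j$ with $z=(f_1+\dots+f_j)\,r/\sqrt j$. Write $y_i=\sum_ka_{ik}f_k$. Then $|\det(a_{ik})|=[y]$ and
$$\langle y_i,x\rangle-s_i=\langle y_i,x-z\rangle=\sum\nolimits_ka_{ik}\big(\langle f_k,x\rangle-r/\sqrt j\big).$$
Some rotation maps the set $\{e_1,\dots,e_j\}$ onto the set $\{f_1,\dots,f_j\}$; for $j=n\ge2$, the orientation can be corrected by interchanging $f_1$ and $f_2$. The claim now follows from \eqref{determinant} and the rotation invariance of $\oZ$.
\end{proof}

\begin{proposition}\label{moments}
If $\,\oZ$ vanishes on all radial convex functions, then $\oZ\equiv0$.
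\end{proposition}

\begin{proof}
Choose $T>0$ such that $\varphi$ vanishes on $[T,\infty)$. For an integer $m\ge0$, consider the radial convex function
$$g_m(x):=\int_{\sn}\int_0^T(\langle\theta,x\rangle-t)_+\,t^m\d t\d\theta.$$
Let $\Omega$ be the set of pairs $(y,s)$ with $y\in(\sn)^j$ linearly independent and $s\in[0,\infty)^j$, equipped with the measure $\d\nu=[y]\,(s_1\cdots s_j)^m\d s\d y$. On $\Omega$, we have $N(y,s)\ge\max_is_i$, so $\varphi(N(y,s))=0$ unless $s\in[0,T]^j$. Hence \eqref{integral} and Lemma \ref{Klain function} give
$$j!\,\oZ(g_m)=\int_\Omega\varphi(N)\d\nu.$$
Since $N(y,\lambda s)=\lambda N(y,s)$ for $\lambda>0$, we have
$$\nu(\{N\le r\})=c_m\,r^{j(m+1)}\qquad\text{for }r>0,$$
where $c_m:=\nu(\{N\le1\})$. This constant is finite, because $N\le1$ implies $s\in[0,1]^j$. It is positive, because the sets $\{N\le r\}$ exhaust $\Omega$. Substituting $\tau=r^j$, we obtain
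$$0=j!\,\oZ(g_m)=c_m(m+1)\int_0^\infty\varphi(\tau^{1/j})\,\tau^m\d\tau$$
for every $m\ge0$. As $\varphi$ is continuous with compact support, the Weierstrass approximation theorem gives $\varphi\equiv0$. Thus $K\equiv0$, and $\oZ$ vanishes on $\cS$ by \eqref{integral}. Proposition \ref{hinges determine} completes the proof.
\end{proof}

\begin{lemma}\label{radial}
If $\,\oZ(v_t)=0$ for every $t\ge0$, then $\oZ$ vanishes on all radial convex functions.
\end{lemma}

\begin{proof}
Up to an additive constant, every radial convex function is a limit of sums $\sum_{i=1}^ma_iv_{t_i}$ with $a_i\ge0$ and $0\le t_1\le\dots\le t_m$. We show by induction on $m$ that $\oZ$ vanishes on these sums, the case $m=0$ being clear.

Let $f$ be such a sum, and let $t\ge t_m$ and $b\ge0$. Set $a:=\sum_ia_i$, and let $c$ be the value of $f$ on the sphere $\{|x|=t\}$. Then $f\le c$ on $t\Bn$ and $f=c+av_t$ outside $t\Bn$. Hence
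$$(f+bv_t)\vee(c+av_t)=c+(a+b)v_t,\qquad(f+bv_t)\wedge(c+av_t)=f.$$
It follows that $\oZ(f+bv_t)=\oZ(f)+\big((a+b)^j-a^j\big)\oZ(v_t)=\oZ(f)$.
\end{proof}

Together, Lemma \ref{radial} and Proposition \ref{moments} prove Theorem \ref{cones}.

\section{Singular Hessian Valuations}

For $\beta\in C_c([0,\infty))$ and $v\in\fconvf$, set
$$\oM_\beta(v):=\int_{\R^n}\beta(|x|)\d\MA(v+|\cdot|;x),\qquad
\oH_\beta(v):=\int_{\R^n}\beta(|x|)\d\MA(v+\tfrac12|\cdot|^2;x).$$
By Section \ref{MA}, these are rotation invariant elements of $\VConv$. Let $\oM_{j,\beta}$ and $\oH_{j,\beta}$ be their components of degree $j$, defined by \eqref{components}. Since $\det(I+tA)=\sum_jt^j[A]_j$, we have
\begin{equation}\label{smooth}
\oH_{j,\beta}(v)=\int_{\R^n}\beta(|x|)\,[\Hess v(x)]_j\d x
\end{equation}
for $v\in\fconvf\cap C^2(\R^n)$.

\begin{lemma}\label{on cones}
Let $1\le j\le n$ and $\beta\in C_c([0,\infty))$. Then
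\begin{equation}\label{M on cones}
\oM_{j,\beta}(v_t)=\kappa_n\binom nj\beta(t)
\end{equation}
for $t\ge0$, and $\oH_{j,\beta}=\oM_{j,\cR^{n-j}\beta}$.
\end{lemma}

\begin{proof}
For $s,t\ge0$, formula \eqref{MA radial} gives
\begin{align*}
\kappa_n^{-1}\oM_\beta(sv_t)&=\beta(0)+\big((1+s)^n-1\big)\beta(t),\\
\kappa_n^{-1}\oH_\beta(sv_t)&=n\int_0^t\beta(r)r^{n-1}\d r+\big((t+s)^n-t^n\big)\beta(t)+n\int_t^\infty\beta(r)(r+s)^{n-1}\d r.
\end{align*}
The coefficients of $s^j$ are $\binom nj\beta(t)$ and $\binom nj\cR^{n-j}\beta(t)$, respectively. This proves \eqref{M on cones} and shows that $\oH_{j,\beta}$ and $\oM_{j,\cR^{n-j}\beta}$ agree on every $v_t$. By Theorem \ref{cones}, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual existence}]
Uniqueness was noted in Section \ref{convex functions}. For $j=0$, the right side of \eqref{dual} is the constant $n\kappa_n\lim_{\varepsilon\to0^+}\int_\varepsilon^\infty t^{n-1}\zeta(t)\d t$, and there is nothing more to prove. Let $1\le j\le n$ and $k=n-j$. We claim that
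\begin{equation}\label{definition}
\oV^*_{j,\zeta}:=\oM_{j,\alpha}\qquad\text{with}\qquad\alpha:=\cR^k\zeta\in C_c([0,\infty))
\end{equation}
satisfies \eqref{dual}.

For $0<\varepsilon\le1$, set $\zeta_\varepsilon(t):=\zeta(\max\{t,\varepsilon\})$ and $\alpha_\varepsilon(t):=\alpha(\max\{t,\varepsilon\})$. These functions belong to $C_c([0,\infty))$ and vanish outside a fixed bounded interval. Moreover, $\cR^k\zeta_\varepsilon=\alpha_\varepsilon$. This is clear on $[\varepsilon,\infty)$, and for $t<\varepsilon$,
$$\cR^k\zeta_\varepsilon(t)=t^k\zeta(\varepsilon)+(\varepsilon^k-t^k)\zeta(\varepsilon)+k\int_\varepsilon^\infty s^{k-1}\zeta(s)\d s=\alpha(\varepsilon).$$
So Lemma \ref{on cones} and \eqref{smooth} give
$$\oM_{j,\alpha_\varepsilon}(v)=\int_{\R^n}\zeta_\varepsilon(|x|)\,[\Hess v(x)]_j\d x$$
for $v\in\fconvf\cap C^2(\R^n)$. Now let $\varepsilon\to0^+$. By \eqref{components}, the left side is a linear combination of integrals of $\alpha_\varepsilon(|\cdot|)$ against fixed Radon measures. Since $\alpha_\varepsilon\to\alpha$ uniformly, it converges to $\oM_{j,\alpha}(v)$. On the right side, $|\zeta_\varepsilon(|x|)|\le C|x|^{-k}$ with $C:=\sup_{t>0}t^k|\zeta(t)|<\infty$, and $|x|^{-k}$ is locally integrable because $k<n$. By dominated convergence, the right side tends to the integral in \eqref{dual}, which converges absolutely.
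\end{proof}

\section{The Classification Result}

\begin{proof}[Proof of Theorem \ref{dual classification}]
By Theorem \ref{dual existence}, every sum $\oV^*_{0,\zeta_0}+\dots+\oV^*_{n,\zeta_n}$ is a rotation invariant element of $\VConv$.

Conversely, let $\oZ\in\VConv$ be rotation invariant, and write $\oZ=\oZ_0+\dots+\oZ_n$ as in Corollary \ref{decomposition}. The component $\oZ_0$ is constant. It equals $\oV^*_{0,\zeta_0}$ for any $\zeta_0\in C_c([0,\infty))\subset\Had{0}{n}$ with $\int_{\R^n}\zeta_0(|x|)\d x=\oZ(0)$.

Let $1\le j\le n$. The function $t\mapsto\oZ_j(v_t)$ is continuous on $[0,\infty)$, and it has compact support by Lemma \ref{support}. By Lemma \ref{transform}, there is $\zeta_j\in\Had{j}{n}$ such that
$$\oZ_j(v_t)=\kappa_n\binom nj\,\cR^{n-j}\zeta_j(t)$$
for $t\ge0$. By \eqref{definition} and \eqref{M on cones}, the right side is $\oV^*_{j,\zeta_j}(v_t)$. Both $\oZ_j$ and $\oV^*_{j,\zeta_j}$ are rotation invariant and homogeneous of degree $j$, so they coincide by Theorem \ref{cones}.
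\end{proof}

As explained in Section \ref{convex functions}, Theorems \ref{existence} and \ref{classification} follow. The last display and Lemma \ref{transform} also show that $\zeta_1,\dots,\zeta_n$ are uniquely determined by $\oZ$.

\end{document}
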